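\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\eps{\varepsilon}
\def\wU{\widehat{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Completed Pr\"ufer modules and injective envelopes]{Completed Pr\"ufer modules and injective envelopes over Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

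\begin{abstract}
Let $E$ be a graph and $K$ a field. We embed every Chen simple $L_K(E)$-module in an injective module of formal series, and show that this is the injective envelope exactly when the underlying boundary path is isolated in its tail class. Our main result treats all simple modules, for $E$ countable. The Chen modules of isolated paths are the only simple modules whose injective envelope has a commutative endomorphism ring. If $K$ is countable or a local field, they are also the only ones whose injective envelope has an analytic (for instance, Borel) presentation. In this sense the known explicit constructions cannot be extended to any non-exclusive cycle, nor to any simple module over a Leavitt algebra $L_K(1,n)$.
\end{abstract}

\maketitle

\section{Introduction}

Many simple modules over a Leavitt path algebra $L_K(E)$ can be read off from the graph $E$. Their injective envelopes have proved much harder to find. For $E$ finite and $c$ a basic closed path, Abrams, Mantese and Tonolo built a Pr\"ufer module $U_{E,c-1}$ over the Chen simple module $V_{[c^\infty]}$. They proved that it is injective if and only if $c$ is a maximal cycle, and that its endomorphism ring is then a power series ring \cite[Theorem 6.4]{AMT19}. Using formal series, they went on to treat the Jacobson algebra \cite{AMT21} and finite graphs with disjoint cycles (\cite{AMT24}, as corrected in \cite{II}). Most recently they have described, for any graph, the envelopes of the simple left ideals and of two classes of simple modules arising from infinite emitters \cite{I}, and of the simple modules arising from exclusive cycles \cite{II}. The case of a non-exclusive cycle is left open in \cite{II}, even for a loop in the rose with two petals.

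In this article we determine how far such descriptions can go. For every Chen module over every graph we construct a \emph{completed Pr\"ufer module} $\wU$. It is always injective, and it is the injective envelope if and only if the underlying boundary path is \emph{isolated} (Theorem \ref{thm:completed}). For a cycle, this means that the cycle is exclusive. That formal series give the envelope in the isolated case is essentially the content of \cite{I,II}, of which we obtain a short uniform proof.

Our main result (Theorem \ref{thm:main}) says that, over a countable graph, every other simple module behaves in the opposite way, whether or not it is a Chen module. Its injective envelope $M$ maps onto $M\oplus M$, and $\End(M)$ contains a free algebra of rank two. Moreover, if $K$ is countable or a local field such as $\mathbb R$ or $\mathbb C$, then $M$ is not \emph{analytic}: its elements cannot be coded by real numbers so that the module operations are given by analytic relations. In particular $M$ is not isomorphic to any subquotient of a module of formal series defined by Borel conditions on the coefficients. So the problem left in \cite{II} has no solution of the kind found in the earlier cases.

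The proof combines ideas from several sources. The module $\wU$ comes from the right adjoint of the restriction functor of groupoid algebra theory; see \cite{St,NN} for restriction and induction. A deformation of simple modules over primitive rings is modelled on Glimm's work on $C^*$-algebras that are not of type I \cite{Gl}, and on the excision of pure states \cite{AAP}. The principle that a non-split extension of automorphism groups obstructs a definable construction appears in \cite{HS}. We make it apply here by means of Popa's cocycle superrigidity theorem \cite{Po}.

Section \ref{sec:ring} is purely ring-theoretic and contains the deformation. Section \ref{sec:paths} recalls boundary paths, and Section \ref{sec:prufer} constructs and studies $\wU$. The main result is stated in Section \ref{sec:main}, where its easier implications are proved. The remaining ones are reduced to the setting of Section \ref{sec:ring} in Section \ref{sec:reduction}, and the proof is finished in Section \ref{sec:final}.

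All rings have local units. Modules are unital, and are left modules unless we say otherwise. For idempotents, $\eps'\le\eps$ means $\eps'=\eps\eps'\eps$.

\section{Deformations of simple modules over primitive rings}\label{sec:ring}

In this section $R$ is a $K$-algebra of countable dimension, and $S$ is a faithful simple $R$-module with injective envelope $M$. We put $\Delta=\End_R(S)$, fix $0\ne x\in S$, and let $I$ be the annihilator of $x$. \emph{We assume throughout the section that the following two conditions hold.}
\begin{enumerate}
\item[(H1)] Every nonzero left ideal of $R$ contains a nonzero idempotent.
\item[(H2)] If $r_1,\dots,r_k\in R$ are $K$-independent and $S_0$ is a finite dimensional $\Delta$-subspace of $S$, then there is $z\in S$ such that $r_1z,\dots,r_kz$ are $\Delta$-independent modulo $S_0$.
\end{enumerate}

\begin{lemma}\label{lem:idem}
Let $J$ be a left ideal of $R$.
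\begin{enumerate}
\item If $\varphi:J\to S$ is a nonzero homomorphism, then $\varphi(e)\ne0$ for some idempotent $e\in J$.
\item If $Jx\neq0$, then some idempotent of $J$ fixes $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a nonzero idempotent $e\in J$, and suppose $\varphi(e)=0$. Since $S$ is faithful and $\varphi$ is onto, $e\varphi(j)\ne0$ for some $j\in J$. Then $e+ej-eje$ is an idempotent of $J$ with image $e\varphi(j)$.

(2) By (1) there is an idempotent $e\in J$ with $ex\ne0$. Choose $r$ with $rex=x$, and take $e+re-ere$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\eps$ be an idempotent fixing $x$, and let $F\subseteq I$ be finite. There are an idempotent $\eps'\le\eps$ and an element $g\in R$ such that
\[\eps'x=x,\qquad gx=x,\qquad gF\eps'=0,\qquad g\eps'=\eps'.\]
\end{lemma}
\begin{proof}
We first arrange the first three equalities. Let $F=\{a\}$. We may assume $a=a\eps$, and since $S$ is simple it is enough to have $gx\ne0$ in place of $gx=x$. If some $g$ has $ga=0$ and $gx\ne0$, take $\eps'=\eps$. Otherwise $ga\mapsto gx$ is a well defined nonzero homomorphism $Ra\to S$. Lemma \ref{lem:idem}(1) then gives $g$ such that $gx\neq0$ and $e=ga$ is idempotent. As $e\eps=e$ and $ex=0$, the idempotent $\eps'=\eps-\eps e$ works. For larger $F$ we use induction: if $g_1,\eps_1$ work for $F$, and $g_2,\eps_2$ are obtained from $\eps_1$ and $\{g_1a\}$, then $g_2g_1,\eps_2$ work for $F\cup\{a\}$.

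Finally, by Lemma \ref{lem:idem}(2) there is an idempotent $e=g'g\eps'$ fixing $x$. After replacing $\eps'$ by $\eps'e$ and $g$ by $\eps'g'g$, all four equalities hold.
\end{proof}

\begin{proposition}\label{prop:seq}
There are idempotents $\eps_0\ge\eps_1\ge\cdots$ fixing $x$, elements $w_n\in\eps_nR\eps_{n+1}$, and finite dimensional $K$-subspaces $\RR_n\subseteq R\eps_n$, with the following properties.
\begin{enumerate}
\item $\RR_n\eps_{n+1}+\RR_nw_n\subseteq\RR_{n+1}$. For $r\in R\eps_n$ and all large $m$, every product $rq_n\cdots q_{m-1}$ with $q_j\in\{\eps_{j+1},w_j\}$ lies in $\RR_m$.
\item For each linear form $\lambda:\RR_n\to K$ there is $u\in I$ such that $ur\eps_{n+1}=0$ and $urw_n=\lambda(r)\eps_{n+1}$ for all $r\in\RR_n$.
\item The space $C:=\bigcap_n\eps_nM$ is contained in $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(p_i)_{i\in\N}$ span $R$ and let $(a_i)_{i\in\N}$ span $I$. Let $\eps_0$ be a local unit fixing $x$. Suppose that $\eps_0,\dots,\eps_n$ and $w_0,\dots,w_{n-1}$ have been chosen. Let $\RR_n$ be the span of all products $p_i\eps_lq_l\cdots q_{n-1}$ with $i,l\le n$ and $q_j\in\{\eps_{j+1},w_j\}$. This definition ensures (1).

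Let $r_1,\dots,r_k$ be a basis of $\RR_n$, with dual basis $\lambda_1,\dots,\lambda_k$. Put $S_0=\Delta x+\sum_i\Delta r_ix$ and take $z$ as in (H2). We may assume $z\in\eps_nS$, so that $z=wx$ with $w\in\eps_nR$. The Density Theorem gives $u_j\in R$ with $u_jS_0=0$ and $u_jr_iz=\lambda_j(r_i)x$. Apply Lemma \ref{lem:shrink} to $\eps_n$ and the following elements of $I$:
\[u_jr_i,\qquad u_jr_iw-\lambda_j(r_i)\eps_n,\qquad a_0,\dots,a_n.\]
Call the resulting elements $\eps_{n+1}$ and $g_n$, and put $w_n=w\eps_{n+1}$. Then $u=g_nu_j$ satisfies (2) for $\lambda_j$, and (2) follows by linearity.

For (3), let $z\in C$. If $Iz\ne0$, then $x=az$ for some $a\in I$, because $S$ is essential in $M$. For $n$ large we get $x=g_nx=g_na\eps_{n+1}z=0$, which is absurd. So $Rz$ is a quotient of $R/I\cong S$, and hence $z\in S$.
\end{proof}

Let $B=K\langle b_0,b_1,\dots\rangle$ be the free algebra. We write $K$ for the one dimensional $B$-module on which every $b_n$ acts as $0$.

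\begin{definition}
For a $B$-module $Y$, let $\Phi(Y)$ be the direct limit of the $R$-modules $R\eps_n\otimes_KY$ along the maps
\[r\otimes y\longmapsto r\eps_{n+1}\otimes y+rw_n\otimes b_ny,\]
and let $H(Y)=\Hom_R(\Phi(Y),M)$.
\end{definition}

Thus an element $h\in H(Y)$ is a sequence of linear maps $h_n:Y\to\eps_nM$ such that
\begin{equation}\label{eq:h}
h_n(y)=h_{n+1}(y)+w_nh_{n+1}(b_ny)\qquad(n\in\N,\ y\in Y).
\end{equation}
The functor $\Phi$ is exact and $M$ is injective, so $H$ is an exact contravariant functor. The space $H(K)$ consists of the constant sequences, so $H(K)=C\ni x$. If $u$ corresponds to $\lambda$ as in Proposition \ref{prop:seq}(2), then \eqref{eq:h} gives
\begin{equation}\label{eq:u}
ux=0,\qquad ur\,h_n(y)=\lambda(r)\,h_{n+1}(b_ny)\qquad(r\in\RR_n,\ y\in Y).
\end{equation}
By Proposition \ref{prop:seq}(1), each element of $\Phi(Y)$ is represented in $\RR_n\otimes Y$ for all large $n$.

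\begin{proposition}\label{prop:vanish}
Suppose that each $y\in Y$ satisfies $b_ny=y$ for infinitely many $n$. Then $H(Y)=0$.
\end{proposition}
\begin{proof}
The image of a nonzero $h\in H(Y)$ contains $x$. So
\[x=\sum_{i=1}^kr_ih_n(y_i),\qquad r_i\in\RR_n,\]
for some $n$. Choose such an expression with $k\ge1$ minimal, over all $n$. Then the $r_i$ are independent, and \eqref{eq:u} yields $h_{n+1}(b_ny_i)=0$ for all $i$. By \eqref{eq:h},
\[x=\sum_{i=1}^k(r_i\eps_{n+1})h_{n+1}(y_i).\]
This is a minimal expression at level $n+1$ with the same $y_i$. By induction, for every $m\ge n$ we have $h_{m+1}(b_my_1)=0$ and $x=\sum_i(r_i\eps_{m+1})h_{m+1}(y_i)$. If $b_my_1=y_1$, the first term of this sum vanishes, contradicting minimality.
\end{proof}

\begin{proposition}\label{prop:two}
The module $S\oplus S$ is a subquotient of $M$.
\end{proposition}
\begin{proof}
Let $Y$ have basis $y_0,y_1,y_2$. Put $b_ny_i=y_0$ if $i\in\{1,2\}$ and $n\equiv i\pmod 2$, and $b_ny_i=0$ otherwise. By exactness there is $h\in H(Y)$ with $h_n(y_0)=x$ for all $n$.

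Represent an element of $\Ker h$, for $n$ large, by $\sum_ir_{i,n}\otimes y_i\in\RR_n\otimes Y$. For $i=1,2$ we have $r_{i,n+1}=r_{i,n}\eps_{n+1}$. When $n\equiv i\pmod2$, \eqref{eq:u} shows that $\lambda(r_{i,n})x=0$ for every $\lambda$. Hence $r_{1,n}=r_{2,n}=0$ for large $n$. It follows that the image of $h$ maps onto $\Phi(Y/Ky_0)=\Phi(K)\oplus\Phi(K)$. Finally $\Phi(K)=\varinjlim R\eps_n$ maps onto $S$, by $r\mapsto rx$.
\end{proof}

\section{Boundary paths and Leavitt path algebras}\label{sec:paths}

Let $E=(E^0,E^1,s,r)$ be any graph. The algebra $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to the relations
\[s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e=r(e),\qquad e^*f=0\quad(e\ne f),\]
together with $v=\sum_{s(e)=v}ee^*$ whenever $v$ is \emph{regular}, that is, $0<|s^{-1}(v)|<\infty$. It is spanned by the monomials $\alpha\beta^*$, where $\alpha,\beta$ are paths with the same range, and it has a $K$-linear involution $*$; see \cite{AAS}. A closed path is \emph{basic} if it is not a proper power. A cycle is \emph{exclusive} if it shares no vertex with another cycle, and \emph{maximal} if no other cycle connects to it. Here cyclic shifts are identified.

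A \emph{boundary path} is an infinite path, or a finite path whose range is not regular. Two boundary paths are \emph{tail equivalent} if they have the form $\mu\zeta$ and $\nu\zeta$, with $\mu,\nu$ finite paths. The class of $\xi$ is denoted $[\xi]$. We call $\xi$ \emph{rational} if $\xi=\mu c^\infty$ for some basic closed path $c$.

Let $\D\subseteq L$ be the Boolean ring generated by the commuting idempotents $\mu\mu^*$. We say that $\mu\mu^*$ \emph{fixes} a boundary path $\eta$ if $\mu$ is a prefix of $\eta$, and that it \emph{kills} $\eta$ otherwise. This extends to all of $\D$, and $\D$ separates distinct boundary paths.

\begin{definition}
A boundary path $\xi$ is \emph{isolated} if some $\delta\in\D$ fixes $\xi$ and kills every other member of $[\xi]$.
\end{definition}

\begin{lemma}\label{lem:isolated}
A finite boundary path $\xi$ is isolated if and only if $r(\xi)$ emits only finitely many edges whose range connects to $r(\xi)$. An infinite path $\xi=e_1e_2\cdots$ is isolated if and only if, for all large $n$, the only edge emitted by $s(e_n)$ whose range connects to a vertex of $\xi$ is $e_n$.

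In particular, being isolated depends only on $[\xi]$. For a basic closed path $c$, the path $c^\infty$ is isolated if and only if $c$ is an exclusive cycle.
\end{lemma}
\begin{proof}
The edges in question, other than the $e_n$, are those along which a member of $[\xi]$ can leave $\xi$. If the stated condition holds, then $\xi$ is isolated by $\xi\xi^*-\sum_e\xi ee^*\xi^*$ (the sum being over those edges) in the finite case, and by $\mu\mu^*$ for a long prefix $\mu$ in the infinite case. Conversely, an element of $\D$ involves only finitely many paths. If it fixes $\xi$, it therefore fixes all boundary paths starting with $\xi e$, for all but finitely many $e$, in the finite case. In the infinite case it fixes all boundary paths which share a long enough prefix with $\xi$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $F\subseteq L$ be finite. There are orthogonal idempotents $\delta_1,\dots,\delta_m\in\D$, paths $\mu_j$ with $\delta_j\le\mu_j\mu_j^*$, and finite sets $\mathcal P_j$ of paths with range $r(\mu_j)$, such that each $a\in F$ satisfies
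\[a=\sum_ja\delta_j,\qquad a\delta_j\in\sum_{\gamma\in\mathcal P_j}K\gamma\mu_j^*\delta_j.\]
\end{lemma}
\begin{proof}
Write the elements of $F$ in terms of finitely many monomials $\alpha\beta^*$. Let the $\delta_j$ be the minimal nonzero elements of the Boolean ring generated by the corresponding $\beta\beta^*$. For fixed $j$, the paths $\beta$ with $\delta_j\le\beta\beta^*$ are all prefixes of the longest of them, which we call $\mu_j$. If $\mu_j=\beta\beta'$ for such a $\beta$, then $\alpha\beta^*\delta_j=\alpha\beta'\mu_j^*\delta_j$. For the other $\beta$ we have $\alpha\beta^*\delta_j=0$.
\end{proof}

Fix a boundary path $\xi$, and put
\[\Omega=\{(\mu\zeta,\ |\mu|-|\nu|):\ \xi=\nu\zeta\}\subseteq[\xi]\times\Z,\qquad\omega_0=(\xi,0).\]
The vector space $W$ with basis $\Omega$ is an $L$-module. The monomial $\alpha\beta^*$ sends $(\beta\zeta,k)$ to $(\alpha\zeta,k+|\alpha|-|\beta|)$, and kills $(\eta,k)$ if $\beta$ is not a prefix of $\eta$. Any element of $\Omega$ can be sent to any other by a monomial.

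\begin{lemma}\label{lem:flat}
We have $W\cong\varinjlim L\delta$, where $\delta$ runs downwards through the elements of $\D$ fixing $\xi$, and the transition maps are right multiplications. In particular $W$ is flat.
\end{lemma}
\begin{proof}
The maps $L\delta\to W$, $a\mapsto a\omega_0$, are compatible and onto. Suppose $a\omega_0=0$. Apply Lemma \ref{lem:normal} to $\{a,s(\xi)\}$, and let $\delta_j$ be the idempotent which fixes $\xi$. The elements $\gamma\mu_j^*\omega_0$, for $\gamma\in\mathcal P_j$, are distinct members of $\Omega$. Hence $a\delta_j=0$, so $a$ vanishes in the limit.
\end{proof}

\section{The completed Pr\"ufer modules}\label{sec:prufer}

We keep the boundary path $\xi$, and choose a coefficient ring $\Lambda$ and a $\Lambda$-module $P$ as follows.

If $\xi$ is not rational, there is just one element of $\Omega$ over each $\eta\in[\xi]$. We put $\Lambda=P=K$.

If $\xi=\mu c^\infty$ with $c$ basic of length $d$, the elements over each $\eta$ form one orbit of the map $t:(\eta,k)\mapsto(\eta,k-d)$, which commutes with the action of $L$. We put $\Lambda=K[t,t^{-1}]$, choose an irreducible $p\in\Lambda$, and let $P=\Lambda[p^{-1}]/\Lambda$.

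In both cases $W$ is a free $\Lambda$-module, and $P$ is the injective envelope of a simple $\Lambda$-module. The subscript $p$ below is to be ignored when $\xi$ is not rational.

\begin{definition}
Let $L$ act on $\Hom_\Lambda(W,P)$ by $(af)(w)=f(a^*w)$. The \emph{support} of $f$ is the set of $\eta\in[\xi]$ such that $f(\eta,k)\ne0$ for some $k$. We define $L$-modules
\[V_{\xi,p}\subseteq U_{\xi,p}\subseteq\wU_{\xi,p}.\]
The \emph{completed Pr\"ufer module} $\wU_{\xi,p}=L\cdot\Hom_\Lambda(W,P)$ consists of those $f$ whose support has only finitely many sources. The \emph{Pr\"ufer module} $U_{\xi,p}$ consists of those $f$ with finite support. The \emph{Chen module} $V_{\xi,p}$ consists of those $f\in U_{\xi,p}$ with values in $\soc P$. We often omit the subscripts.
\end{definition}

An element of $\wU$ is thus a formal series with one coefficient in $P$ for each $\eta\in[\xi]$. For $\delta\in\D$, the series $\delta f$ is obtained from $f$ by keeping the paths fixed by $\delta$.

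For $m\in P$, let $[m]$ be the element supported on $\{\xi\}$ with value $m$ at $\omega_0$. Then $U=L[P]$ and $V=L[\soc P]$. In the rational case $\hat c=\mu c\mu^*$ satisfies $\hat c[m]=[tm]$ and $\hat c^*[m]=[t^{-1}m]$. If $0\ne f\in U$, a monomial followed by an element of $\D$ sends $f$ to some $[m]\ne0$, and so $Lf\supseteq V$. Hence \emph{$V$ is simple and essential in $U$}.

The modules $V_{\xi,p}$ are the simple modules of Chen \cite{Ch}, Ara and Rangaswamy \cite{AR}, and Rangaswamy \cite{Ra}; compare \cite{NN}. Such a module determines $[\xi]$: it has a nonzero element fixed by every $\delta\in\D$ that fixes $\eta$ precisely when $\eta\in[\xi]$.

\begin{remark}
Let $E$ be finite, $\xi=c^\infty$ and $p=t-1$. The assignment $1\mapsto[p^{-n}]$ defines compatible maps $L/L(c-1)^n\to U$, and hence a surjection onto $U$ from the module $U_{E,c-1}=\varinjlim L/L(c-1)^n$ of \cite{AMT19}. The latter is uniserial, and the map is nonzero on its socle. So $U_{E,c-1}\cong U$.
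\end{remark}

\begin{theorem}\label{thm:completed}
Let $E$ be any graph, $K$ any field, and $\xi$ any boundary path.
\begin{enumerate}
\item $\wU_{\xi,p}$ is injective. So the injective envelope of $V_{\xi,p}$ is a direct summand of $\wU_{\xi,p}$.
\item $\wU_{\xi,p}$ is the injective envelope of $V_{\xi,p}$ if and only if $\xi$ is isolated. In that case $\End_L(\wU_{\xi,p})$ is isomorphic to $\varprojlim\Lambda/(p^n)$ if $\xi$ is rational, and to $K$ otherwise.
\item $U_{\xi,p}$ is injective if and only if each vertex is the source of only finitely many paths in $[\xi]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) View $W$ as a right $L$-module through the involution. For every $L$-module $N$ there is a natural isomorphism
\begin{equation}\label{eq:adj}
\Hom_L(N,\wU)\cong\Hom_\Lambda(W\otimes_LN,P).
\end{equation}
The right side is exact in $N$, since $W$ is flat over $L$ and $P$ is injective over $\Lambda$.

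(2) Suppose that $\delta$ isolates $\xi$, so that $\delta\wU=[P]$. For $a\in L$ and $f\in\wU$ we have $\delta a^*f=[f(a\omega_0)]$. Hence $U$, and therefore $V$, is essential in $\wU$. An endomorphism of $\wU$ preserves $[P]$, and commutes with $\hat c$ in the rational case. This gives a ring homomorphism $\End_L(\wU)\to\End_\Lambda(P)$. It is injective by the formula for $\delta a^*f$, and it is surjective because we may compose series with endomorphisms of $P$. The ring $\End_\Lambda(P)$ is the one in the statement.

Now suppose that $\xi$ is not isolated. If $\xi$ is not rational let $\phi:\Z\to K$ be the constant $1$. If $\xi$ is rational choose $\phi:\Z\to P\setminus\{0\}$ with $\phi(k-d)=t\phi(k)$. Define $0\neq f\in\wU$ by $f(\eta,k)=\phi(k)$ if $s(\eta)=s(\xi)$, and $f(\eta,k)=0$ otherwise. We show that $Lf\cap U=0$.

Any element of $Lf$ has the form $af$ with $a=\sum_ik_i\alpha_i\beta_i^*$ and $s(\beta_i)=s(\xi)$, and
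\[(af)(\eta,k)=\sum_{i:\ \alpha_i\text{ is a prefix of }\eta}k_i\,\phi(k-|\alpha_i|+|\beta_i|).\]
Suppose this is nonzero. If $\xi$ is not rational, the value depends only on which $\alpha_i$ are prefixes of $\eta$. As $\eta$ is not isolated, it is taken at infinitely many paths. If $\xi$ is rational, write $\eta=\nu c^\infty$. As $c^\infty$ is not isolated, there is a closed path $\gamma$ at $s(c)$ with $\gamma c^\infty\ne c^\infty$, and then also $\gamma^dc^\infty\ne c^\infty$. The paths $\eta_n=\nu c^n\gamma^dc^\infty$ differ from $\eta$, share longer and longer prefixes with it, and satisfy $(\eta_n,k)\in\Omega$. So $(af)(\eta_n,k)\ne0$ for large $n$. In both cases $af$ has infinite support.

(3) If the condition holds then $U=\wU$. Otherwise some vertex $v$ fixes infinitely many members of $[\xi]$. Splitting repeatedly, we find orthogonal $\delta_0,\delta_1,\ldots\le v$ in $\D$, each fixing a member of $[\xi]$. Choose $0\ne f_i\in\delta_iU$. The homomorphism $\bigoplus_iL\delta_i\to U$, $\delta_i\mapsto f_i$, does not extend to $Lv$, because the image of $v$ would have infinite support.
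\end{proof}

For $E$ finite, $[c^\infty]$ is finite exactly when $c$ is a maximal cycle. So Theorem \ref{thm:completed} contains \cite[Theorem 6.4]{AMT19}.

\section{Conditions for an explicit injective envelope}\label{sec:main}

When $\xi$ is not isolated the module $\wU$ is too large. One might hope to cut it down by a condition on the coefficients, or to find some other construction. The next definition is broad enough to cover all attempts of a Borel nature. Recall that a subset of a standard Borel space is \emph{analytic} if it is the image of a standard Borel space under a Borel map. Analytic sets are closed under countable unions and intersections, and under Borel images and preimages; see \cite{Ke}.

\begin{definition}
Let $E$ be countable. Let $K$ be a countable discrete field or a local field (we include $\mathbb R$ and $\mathbb C$). An $L$-module $M$ is \emph{analytic} if there are a standard Borel space $Z$ and a surjection $\pi:Z\to M$ such that, for all $a_1,\dots,a_k\in L\cup\{1\}$, the set
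\[\Big\{(\lambda,z)\in K^k\times Z^k:\ \sum_i\lambda_ia_i\pi(z_i)=0\Big\}\]
is analytic.
\end{definition}

This property depends only on the isomorphism class of $M$. Modules of countable dimension are analytic. So is $\wU$, which is a Borel subset of $P^\Omega$ on which the operations are Borel. If $N'\subseteq N$ are submodules of $\wU$ which are analytic subsets, then $N/N'$ is analytic.

\begin{theorem}\label{thm:main}
Let $E$ be a countable graph and $K$ any field. Let $S$ be any simple $L_K(E)$-module, with injective envelope $M$. The following are equivalent.
\begin{enumerate}
\item[(a)] $S\cong V_{\xi,p}$ for an isolated boundary path $\xi$.
\item[(b)] $\End(M)$ is commutative.
\item[(c)] $\End(M)$ contains no free $K$-algebra of rank two.
\item[(d)] $M\oplus M$ is not a quotient of $M$.
\end{enumerate}
If $K$ is countable or a local field, they are also equivalent to:
\begin{enumerate}
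\item[(e)] $M$ is analytic.
\end{enumerate}
When these conditions hold, $M\cong\wU_{\xi,p}$.
\end{theorem}

Theorem \ref{thm:completed} shows that (a) implies (b), (e) and the last assertion, and (b)$\Rightarrow$(c) is clear.

For (c)$\Rightarrow$(d), let $(\varphi_1,\varphi_2):M\to M\oplus M$ be onto. Its kernel is nonzero, since $M$ is indecomposable. A polynomial relation between $\varphi_1$ and $\varphi_2$ can be written as $k+f_1\varphi_1+f_2\varphi_2=0$, where $k\in K$ and the $f_i$ are noncommutative polynomials in $\varphi_1,\varphi_2$ of lower degree. Evaluating on the kernel gives $k=0$, and surjectivity then gives $f_1=f_2=0$ in $\End(M)$. By induction on the degree, $\varphi_1$ and $\varphi_2$ generate a free algebra.

The implications (d)$\Rightarrow$(a) and (e)$\Rightarrow$(a) occupy the last two sections. We first record two consequences of the theorem.

\begin{example}
Let $E$ be the rose with $n\ge2$ petals, so that $L=L_K(1,n)$. By Lemma \ref{lem:isolated} no boundary path is isolated. Hence, for $K$ countable or local, \emph{no} simple $L$-module has an analytic injective envelope. For a loop $c$, the envelope of $V_{[c^\infty]}$ asked for in \cite{II} is a proper direct summand of the explicit module $\wU_{c^\infty,t-1}$. However, neither such a summand nor any complement of it is an analytic subset of $\wU_{c^\infty,t-1}$.
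\end{example}

\begin{corollary}
Let $E$ be finite, and let $K$ be countable or a local field. All simple $L_K(E)$-modules have analytic injective envelopes if and only if the cycles of $E$ are pairwise disjoint.
\end{corollary}
\begin{proof}
If the cycles are disjoint, every boundary path is isolated, and every simple module is a Chen module by \cite[Theorem 1.1]{AR}. Otherwise there is a non-exclusive cycle $c$, and $V_{c^\infty,t-1}$ fails (a).
\end{proof}

\begin{remark}
Theorem \ref{thm:main} makes no claim about uncountable graphs. Nor does it exclude descriptions of $M$ that depend on non-Borel choices, such as that of a maximal essential extension of $V$ inside $\wU$.
\end{remark}

\section{Reduction to the primitive case}\label{sec:reduction}

Let $S$ be a simple $L$-module. Call $\delta\in\D$ \emph{active} if $\delta S\ne0$. An \emph{atom} is an active element which is not the sum of two orthogonal active elements of $\D$.

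\begin{proposition}\label{prop:atom}
If there is an atom, then $S\cong V_{\xi,p}$ for an isolated $\xi$.
\end{proposition}
\begin{proof}
Let $\eps$ be an atom. Every $\delta\in\D$ acts on $\eps S$ as the identity or as zero. The paths $\mu$ for which $\mu\mu^*$ acts as the identity form a nonempty set, closed under prefixes, in which any two members are comparable. So they are the prefixes of one path $\xi$, finite or infinite. By the relation $v=\sum ee^*$ at regular vertices, $\xi$ is a boundary path. Thus $\delta\in\D$ acts as the identity on $\eps S$ if and only if it fixes $\xi$.

By Lemma \ref{lem:flat}, the $\Lambda$-module $W\otimes_LS=\varinjlim\delta S$ is nonzero. It therefore has a nonzero map to $P$, for a suitable $p$. By \eqref{eq:adj} we may view $S$ as a submodule of $\wU_{\xi,p}$.

Suppose that $\eps$ fixes some $\eta\in[\xi]$ with $\eta\neq\xi$. Choose $\delta\le\eps$ in $\D$ which fixes $\eta$ and kills $\xi$. Then $\delta S=0$. But monomials act transitively on $\Omega$, so $S$ contains a series with $\eta$ in its support, a contradiction. Hence $\eps$ isolates $\xi$. By Theorem \ref{thm:completed}(2), $V_{\xi,p}$ is essential in $\wU_{\xi,p}$, and so $S=V_{\xi,p}$.
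\end{proof}

The other case rests on a variant of the proof of the Reduction Theorem \cite[Theorem 2.2.11]{AAS}.

\begin{lemma}\label{lem:separate}
Suppose there is no atom. Let $\delta\le v$ be active, where $v$ is a vertex, and let $\mathcal P$ be a finite set of paths with range $v$. There is an active $\delta'\le\delta$ such that $\delta'\gamma^*\gamma'\delta'=0$ for all distinct $\gamma,\gamma'\in\mathcal P$.
\end{lemma}
\begin{proof}
Each $\gamma^*\gamma'$ is $0$, $\rho$ or $\rho^*$, where $\rho$ is a closed path of positive length at $v$. By the involution and induction, it suffices to find an active $\delta'\le\delta$ with $\delta'\rho\delta'=0$ for a single $\rho$.

Split $\delta$ into two orthogonal active parts. One of them, say $\delta_1$, kills $\rho^\infty$, and so $\delta_1\rho^n=0$ for some $n$. Put $q_j=\rho^j(\rho^*)^j-\rho^{j+1}(\rho^*)^{j+1}$, with $\rho^0=v$. Then $\delta_1=\sum_{j<n}\delta_1q_j$, so some $\delta'=\delta_1q_j$ is active. Since $q_j\rho q_j=q_jq_{j+1}\rho=0$, this $\delta'$ works.
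\end{proof}

\begin{proposition}\label{prop:noatom}
If there is no atom, then $R=L/\Ann_L(S)$ and $S$ satisfy {\rm(H1)} and {\rm(H2)}.
\end{proposition}
\begin{proof}
An active $\delta$ lies above infinitely many orthogonal active idempotents. So $\delta S$ has infinite dimension over $\Delta=\End(S)$.

Given finitely many elements of $L$, take $\delta_j,\mu_j,\mathcal P_j$ as in Lemma \ref{lem:normal}. Discard the indices $j$ for which $\delta_j$ is not active, since they contribute nothing in $R$. Apply Lemma \ref{lem:separate} to the active idempotent $\mu_j^*\delta_j\mu_j\in\D$ and the set $\mathcal P_j$, and call the result $\delta_j'$.

(H1) Let $a\in L$ be nonzero in $R$. For some $j$ we have $a\delta_j=\sum_\gamma k_\gamma\gamma\mu_j^*\delta_j$ with some $k_\gamma\ne0$. For this $\gamma$, put $u=k_\gamma^{-1}\delta_j'\gamma^*$ and $w=\mu_j\delta_j'$. Then $uaw=\delta_j'$. So $wua$ is an idempotent in $La$, and it is nonzero in $R$ because $ua(wua)w=\delta_j'$.

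(H2) The given $r_i$ are independent $K$-linear combinations of the elements $\gamma\mu_j^*\delta_j$. So it suffices to find $z$ such that the vectors $\gamma\mu_j^*\delta_jz$, indexed by the pairs $(j,\gamma)$, are $\Delta$-independent modulo $S_0$. We choose $z_j\in\delta_j'S$ successively. Put
\[S_j=S_0+\sum_{i<j}\ \sum_{\gamma\in\mathcal P_i}\Delta\gamma z_i,\]
and take $z_j$ outside the finite dimensional space $\sum_{\gamma\in\mathcal P_j}\delta_j'\gamma^*S_j$. Applying the elements $\delta_j'\gamma^*$ shows that the vectors $\gamma z_j$, for $\gamma\in\mathcal P_j$, are independent modulo $S_j$. Now $z=\sum_j\mu_jz_j$ satisfies $\gamma\mu_j^*\delta_jz=\gamma z_j$, as required.
\end{proof}

Assume now that $E$ is countable and that $S$ fails (a). By Propositions \ref{prop:atom} and \ref{prop:noatom}, Section \ref{sec:ring} applies to $R=L/\Ann_L(S)$. The injective envelope of $S$ over $R$ is the submodule
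\[M_0=\{m\in M:\ \Ann_L(S)m=0\}\]
of its injective envelope $M$ over $L$.

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(d)$\Rightarrow$(a)}]
Suppose that (a) fails. By Proposition \ref{prop:two}, some quotient $M/N$ contains $S\oplus S$. Every Leavitt path algebra is hereditary, that is, submodules of projective modules are projective \cite[Theorem 3.7]{AG}. So $M/N$ is injective, and it has $M\oplus M$ as a direct summand. Thus (d) fails.
\end{proof}

\section{Completing the main result: the case without atoms}\label{sec:final}

It remains to prove (e)$\Rightarrow$(a). We keep the assumption that $S$ fails (a), and use $x$, $\eps_n$, $w_n$, $C$ and $H$ from Section \ref{sec:ring}, formed with $R$ and $M_0$. We shall build a family of $B$-modules on which a group acts only up to a nontrivial $2$-cocycle. An analytic presentation of $M$ would trivialize this cocycle measurably, which the following theorem forbids.

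Let $\Gamma=\mathbb F_2\times\Z$, where $\mathbb F_2$ is the free group of rank two. Let $X=[0,1]^\Gamma$, with the product of Lebesgue measures and the action $(g\ell)(k)=\ell(g^{-1}k)$.

\begin{theorem}[Popa {\cite[Corollary 1.2]{Po}}]\label{thm:popa}
Let $G$ be a closed subgroup of the unitary group of a separable finite von Neumann algebra. Let $\alpha:\Gamma\times X\to G$ be measurable, with $\alpha(gg',\ell)=\alpha(g,g'\ell)\alpha(g',\ell)$ almost everywhere. Then there are a homomorphism $\theta:\Gamma\to G$ and a measurable map $f:X\to G$ such that $\alpha(g,\ell)=f(g\ell)\theta(g)f(\ell)^{-1}$ almost everywhere.
\end{theorem}

This is the case of the cited result in which the two commuting subgroups are $\mathbb F_2$ and $\Z$.

Let $g_1$ be a free generator of $\mathbb F_2$ and $g_2$ a generator of $\Z$. Choose homomorphisms $\chi,\psi:\Gamma\to\Z$ with $(\chi,\psi)(g_1)=(1,0)$ and $(\chi,\psi)(g_2)=(0,1)$. Let $N$ be the $K$-vector space with basis $\{\mathbf z\}\cup\{\mathbf e_k:k\in\Gamma\}$. Define a linear form $\sigma$ on $N$ by $\sigma(\mathbf z)=0$ and $\sigma(\mathbf e_k)=1$. For $g\in\Gamma$ define linear maps $\rho_g,T_g:N\to N$ which fix $\mathbf z$ and satisfy
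\[\rho_g\mathbf e_k=\mathbf e_{gk}+\chi(g)\psi(k)\mathbf z,\qquad T_g\mathbf e_k=\mathbf e_{kg}+\chi(k)\psi(g)\mathbf z.\]
Evaluating on the basis gives
\begin{equation}\label{eq:rho}
\rho_gT_{g'}=T_{g'}\rho_g,\qquad\sigma\rho_g=\sigma,\qquad\rho_g\rho_{g'}y=\rho_{gg'}y+\chi(g)\psi(g')\sigma(y)\mathbf z.
\end{equation}

Consider the finite sets of pairs $(J,g)$, where $J$ is an open interval with rational endpoints and $g\in\Gamma$. List them as $\Pi_0,\Pi_1,\dots$, so that each occurs infinitely often. For $\ell\in X$, let $N_\ell$ be the space $N$ with the $B$-module structure
\[b_n\mathbf z=0,\qquad b_n\mathbf e_k=\sum_{(J,g)\in\Pi_n,\ \ell(k)\in J}(\mathbf e_k-T_g\mathbf e_k).\]
The form $\sigma:N_\ell\to K$ is $B$-linear. By \eqref{eq:rho} and the equality $(g\ell)(gk)=\ell(k)$, so is $\rho_g:N_\ell\to N_{g\ell}$. Put
\[\mathcal H_\ell=\{h\in H(N_\ell):\ h_n(\mathbf z)=x\text{ for all }n\}.\]

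\begin{lemma}\label{lem:torsor}
The set $\mathcal H_\ell$ is nonempty. If $\ell:\Gamma\to[0,1]$ is injective and $h,h'\in\mathcal H_\ell$, then there is $m\in C$ such that $h'_n(y)-h_n(y)=\sigma(y)m$ for all $n$ and $y$.
\end{lemma}
\begin{proof}
The first assertion holds because $H$ is exact and $x\in H(K\mathbf z)$.

For the second, let $Y=\Ker\sigma/K\mathbf z$. An element $y\in Y$ is represented by a finite sum $\sum_{k\in F}\lambda_k\mathbf e_k$ with $\sum_k\lambda_k=0$. Choose disjoint rational intervals $J_k\ni\ell(k)$, for $k\in F$. Whenever $\Pi_n=\{(J_k,k^{-1}):k\in F\}$, we have $b_n\mathbf e_k\equiv\mathbf e_k-\mathbf e_1$ modulo $K\mathbf z$ for all $k\in F$, and so $b_ny=y$. Therefore $H(Y)=0$, by Proposition \ref{prop:vanish}. Now $h'-h$ vanishes on $\mathbf z$, hence on $\Ker\sigma$, and so it comes from $H(K)=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(e)$\Rightarrow$(a)}]
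Suppose that (a) fails and that $\pi:Z\to M$ is an analytic presentation.

\emph{Step 1: a measurable choice.} An element $h\in\mathcal H_\ell$ is determined by the countably many values $h_n(y)$, where $y$ runs through the basis of $N$. Through $\pi$, it is therefore coded by a point of a countable power $Z'$ of $Z$. The conditions on these values are
\[\Ann_L(S)h_n(y)=0,\qquad\eps_nh_n(y)=h_n(y),\qquad h_n(\mathbf z)=x,\]
together with \eqref{eq:h}. They amount to countably many linear equations, and each equation depends on $\ell$ only through finitely many conditions $\ell(k)\in J$. Hence
\[\{(\ell,z')\in X\times Z':\ z'\text{ codes an element of }\mathcal H_\ell\}\]
is analytic, and it projects onto $X$ by Lemma \ref{lem:torsor}. By the Jankov--von Neumann uniformization theorem and the measurability of analytic sets \cite[Theorems 18.1 and 21.10]{Ke}, this set has a measurable section. Almost every $\ell$ is injective. So there is a $\Gamma$-invariant conull Borel set $X_0$, consisting of injective labellings, on which we have elements $h^\ell\in\mathcal H_\ell$ whose codes are Borel functions of $\ell$.

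\emph{Step 2: the cocycle identity.} Let $\ell\in X_0$ and $g\in\Gamma$. Both $h^\ell$ and $(h_n^{g\ell}\rho_g)_n$ lie in $\mathcal H_\ell$. By Lemma \ref{lem:torsor} and Proposition \ref{prop:seq}(3), there is $m(g,\ell)\in C\subseteq S$ such that
\[h_n^{g\ell}(\rho_gy)=h_n^\ell(y)+\sigma(y)m(g,\ell)\]
for all $n$ and $y$. Computing $h_0^{gg'\ell}(\rho_g\rho_{g'}\mathbf e_1)$ in two ways, using \eqref{eq:rho}, we obtain
\[m(g,g'\ell)+m(g',\ell)=m(gg',\ell)+\chi(g)\psi(g')x.\]
Extend $x$ to a countable $K$-basis of $S$, and let $\kappa(g,\ell)\in K$ be the coefficient of $x$ in $m(g,\ell)$. Then
\begin{equation}\label{eq:kappa}
\kappa(gg',\ell)=\kappa(g,g'\ell)+\kappa(g',\ell)-\chi(g)\psi(g').
\end{equation}
Moreover $m(g,\ell)=h_0^{g\ell}(\mathbf e_g)-h_0^\ell(\mathbf e_1)$. For each finite part of the basis, the condition that this difference equal the linear combination with coefficients $\lambda_0,\dots,\lambda_q$ is analytic in $(\ell,\lambda_0,\dots,\lambda_q)$. So $\kappa(g,\cdot)$ has analytic graph, and is therefore Borel \cite[Theorem 14.12]{Ke}.

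\emph{Step 3: the contradiction.} The additive group of $K$ is locally compact, so it has a continuous character $\tau:K\to\mathbb T$ with $\zeta:=\tau(1)\ne1$. Let $G$ be $\Z^2\times\mathbb T$ with the product
\[(i,j,u)(i',j',u')=(i+i',\ j+j',\ uu'\zeta^{-ij'}).\]
This is the group of unimodular multiples of the canonical unitaries in a twisted group von Neumann algebra of $\Z^2$. That algebra is separable and finite, and $G$ is closed in its unitary group. By \eqref{eq:kappa},
\[\alpha(g,\ell)=\big(\chi(g),\ \psi(g),\ \tau(\kappa(g,\ell))\big)\]
satisfies the hypothesis of Theorem \ref{thm:popa}. Take $\theta$ and $f$ as in that theorem, and let bars denote images in $\Z^2$. For each $g$ we have, almost everywhere,
\[\bar f(g\ell)-\bar f(\ell)=(\chi,\psi)(g)-\bar\theta(g).\]
The functions $\bar f(g\ell)$ and $\bar f(\ell)$ have the same distribution, and no probability measure on $\Z^2$ is invariant under a nonzero translation. Hence $\bar\theta=(\chi,\psi)$. It follows that $\theta(g_1)=(1,0,u)$ and $\theta(g_2)=(0,1,u')$ for some $u,u'\in\mathbb T$. These two elements do not commute, because $\zeta\ne1$. But $g_1$ and $g_2$ commute in $\Gamma$. This contradiction completes the proof.
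\end{proof}

\end{document}
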